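\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ext}{\mathrm{ext}}

\title{Transitivity and the existence of horseshoes on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface and $X$ a finite subset with $\chi(S\setminus X)<0$. We determine the isotopy classes relative to $X$ that contain a transitive homeomorphism without topological horseshoes: they are the classes of the finite order homeomorphisms whose quotient surface has a handle. Consequently, if $\chi(S)<0$, a transitive homeomorphism with a periodic orbit of period larger than $|\chi(S)|$ has a horseshoe, and this bound is optimal on every such surface. On the torus, one periodic orbit suffices in every non-trivial isotopy class. Transitivity can be weakened to the absence of wandering points and of continuous first integrals.
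\end{abstract}

\maketitle

\section{Introduction}

A dense orbit is, by itself, a modest form of complexity, as the minimal translations of the torus show. On a surface, however, it becomes a strong constraint once it has to coexist with periodic orbits, and the usual outcome is a horseshoe. We use this word in the sense of Le Calvez and Tal \cite{LT2}.

\begin{definition}[Topological horseshoe]\label{def:horseshoe}
Let $f$ be a homeomorphism. A compact set $\Delta$, invariant by a power $f^q$, is a \emph{topological horseshoe} if there are a homeomorphism $h$ of a compact Hausdorff space $Y$ and two continuous surjections $\pi_1:Y\to\Delta$ and $\pi_2:Y\to\Sigma=\{0,\dots,r-1\}^{\Z}$, $r\geq2$, such that:
\begin{enumerate}
\item $\pi_1\circ h=f^q\circ\pi_1$, and the fibers of $\pi_1$ have uniformly bounded cardinality;
\item $\pi_2\circ h=\sigma\circ\pi_2$, where $\sigma$ is the shift;
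\item every $n$-periodic sequence is the image by $\pi_2$ of an $n$-periodic point of $h$.
\end{enumerate}
\end{definition}

A horseshoe gives positive entropy, and exponential growth of the number of periodic points of some iterate.

Improving on Handel \cite{H92}, Le Calvez and Tal showed that a transitive orientation preserving homeomorphism of the sphere with three periodic orbits has a horseshoe \cite[Corollary J]{LT2}. Nunes and Tal \cite{NT} obtained a horseshoe for a transitive homeomorphism of $\T^2$ in two situations: when a power is isotopic to the identity and has both fixed and non-fixed periodic points, and when a power is isotopic to a Dehn twist and has a periodic point. In higher genus, Le Calvez \cite{LC22} proved that a non-wandering homeomorphism with bounded periods has a power isotopic to the identity relative to its fixed points. The question addressed here is which isotopy classes and which periodic orbits force a transitive homeomorphism to have a horseshoe. All closed surfaces in this paper are connected. They need not be orientable, and homeomorphisms need not preserve orientation, unless we say so.

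There is an evident supply of transitive maps without horseshoes. Take an irrational flow of $\T^2$ with stopping points, lift it to a finite cyclic covering, and compose a time $t$ map with a covering automorphism (see the introduction of \cite{LC22}). Our first result says that, as far as isotopy classes relative to periodic orbits can tell, variations of this construction account for everything.

A \emph{first integral} of $f:S\to S$ is a non-constant continuous function $u:S\to\R$ with $u\circ f=u$. We call $f$ \emph{indecomposable} if it is non-wandering and has no first integral. Transitive homeomorphisms are indecomposable. If $\theta$ is a homeomorphism of finite order, the orbit space $S/\theta$ is a compact surface, possibly with boundary. We say that a surface \emph{has a handle} if it contains a torus with one hole.

\begin{theoremA}
Let $S$ be a closed surface, let $X\subset S$ be a finite set, possibly empty, with $\#X>\chi(S)$, and let $f_0$ be a homeomorphism of $S$ preserving $X$. The following are equivalent:
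\begin{enumerate}
\item $f_0$ is isotopic relative to $X$ to a transitive homeomorphism with zero entropy;
\item $f_0$ is isotopic relative to $X$ to an indecomposable homeomorphism with no topological horseshoe;
\item $f_0$ is isotopic relative to $X$ to a homeomorphism $\theta$ of finite order such that $S/\theta$ has a handle.
\end{enumerate}
\end{theoremA}

Thus many classes of finite order force chaos on their transitive elements. For instance, every transitive homeomorphism isotopic to a hyperelliptic involution has a horseshoe. The handle is also what determines the optimal bound on periods. In genus $p\geq2$ there are finite order maps of order $4p+2$, but the threshold for transitive maps is $2p-2$.

\begin{theoremB}
Let $S$ be a closed surface with $\chi(S)<0$ and let $f$ be a transitive, or just indecomposable, homeomorphism of $S$. If $f$ has a periodic point of least period larger than $|\chi(S)|$, then $f$ has a topological horseshoe. On the other hand, $S$ has a transitive $C^\infty$ diffeomorphism with zero entropy and a periodic point of least period $|\chi(S)|$.
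\end{theoremB}

On the four remaining closed surfaces the answer is the following.

\begin{theoremC}
Let $S$ be a closed surface with $\chi(S)\geq0$ and let $f$ be a transitive, or just indecomposable, homeomorphism of $S$ with more than $\chi(S)$ periodic points. Then $f$ has a topological horseshoe, unless $S=\T^2$, $f$ is isotopic to the identity and all its periodic points have the same period.
\end{theoremC}

Theorem C contains both theorems of \cite{NT}, and on the torus it adds the non-trivial classes of finite order, such as that of $-\mathrm{Id}$. For area preserving maps, Theorems B and C are dichotomies between horseshoes and first integrals. Neither half of indecomposability can be dropped, since integrable maps and Morse--Smale diffeomorphisms may have periodic orbits of any period. We make no claim about maps with at most $\chi(S)$ periodic points, such as irrational pseudo-rotations.

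The proofs combine rotation theory and Nielsen--Thurston theory, recalled in Section \ref{sec:prelim}, with the forcing theory of \cite{LT1,LT2}, recalled in Section \ref{sec:forcing}. Theorem A is proved in Section \ref{sec:A}, and Theorems B and C in Section \ref{sec:BC}. Several ideas come from earlier work. Rotation numbers are used as continuous invariant functions in \cite{FH,LT2,NT}. The study of Dehn twist classes through annular coverings and a forcing argument is due to Le Calvez \cite{LC22}, and puncturing at periodic orbits to find a pseudo-Anosov component is the method of \cite{LM}. The idea that orbits of zero entropy maps follow a geodesic lamination goes back to Handel, and is developed in \cite{GGL} for typical points of measures with positive rotation speed. We need a version for Baire generic points, whose speed may be zero.

\section{Preliminaries}\label{sec:prelim}

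A point $z$ is \emph{positively recurrent} if $z\in\omega(z)$, \emph{negatively recurrent} if $z\in\alpha(z)$, and \emph{bi-recurrent} if both hold. The non-wandering set of $f$ is denoted $\Omega(f)$. If $f$ is non-wandering, its bi-recurrent points form a dense $G_\delta$ set, and its powers and its lifts to finite coverings are non-wandering \cite[Section 2.3]{LC22}. We say that a homeomorphism of a closed surface \emph{satisfies} (H) if it is indecomposable and has no topological horseshoe.

\subsection{Horseshoes, recurrence and coverings}

\begin{lemma}\label{lem:horse}
\begin{enumerate}
\item If a lift of $f$ to a covering, or to a finite branched covering, of an invariant open set has a horseshoe, then so does $f$.
\item Let $E$ be a closed invariant set such that $f$ has zero entropy on every compact invariant subset of $E$. If $f$ has a horseshoe, it has one disjoint from $E$.
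\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because the projection is uniformly finite-to-one on compact sets. For (2), replace $Y$ by its image in $\Delta\times\Sigma$, which is metrizable. By \cite[Theorem 17]{Bow} the set $\pi_1^{-1}(E)$ carries no entropy, so its image by $\pi_2$ omits some word $w$, of length $m-1$ say. The concatenations of the blocks $w0$ and $w1$, placed at the multiples of $m$, form a set $\Sigma'$ on which $\sigma^m$ is a full shift. Then $\pi_1(\pi_2^{-1}(\Sigma'))$ is a horseshoe disjoint from $E$.
\end{proof}

\begin{lemma}\label{lem:H}
If $f$ satisfies \textup{(H)}, so do its positive powers and their lifts to connected finite regular branched coverings.
\end{lemma}

\begin{proof}
Only the absence of first integrals remains to be checked. If $u$ is continuous and $f^n$-invariant, the coefficients of the polynomial $\prod_{0\leq j<n}(t-u\circ f^j)$ are continuous and $f$-invariant, hence constant. So $u$ takes finitely many values, and is constant. For a covering, argue in the same way with the product of the $t-u\circ T$ over all covering automorphisms $T$.
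\end{proof}

The next lemma is a variant of \cite[Proposition 2.3]{LC22}.

\begin{lemma}\label{lem:rec}
Let $\hat g$ be a lift of a surface homeomorphism $g$ to a covering space, and let $\hat z$ lift a positively recurrent point $z$. If the forward orbit of $\hat z$ lies in a compact set $K$, then $\hat z$ is positively recurrent, and so its whole orbit lies in $K$. The same holds with time reversed.
\end{lemma}

\begin{proof}
Let $E$ be the finite set of lifts of $z$ whose forward orbits lie in $K$. Choose $n_k\to+\infty$ such that $g^{n_k}(z)\to z$ and such that $\hat g^{n_k}(x)$ has a limit $\tau(x)$ for each $x\in E$. Then $\tau(x)\in E\cap\omega(x)$. The map $\tau$ is injective, because the covering projection is locally injective. Some iterate of $\tau$ is therefore the identity, which gives $x\in\omega(x)$.
\end{proof}

\subsection{Rotation theory for annulus homeomorphisms}

Let $h$ be a homeomorphism of the open annulus $\T^1\times\R$ isotopic to the identity, and $\check h$ a lift to $\R^2$. A point $z$ with $\omega(z)\neq\emptyset$ has \emph{rotation number} $\rot(z)$ if the first coordinate of $(\check h^{n_k}(\check z)-\check z)/n_k$ tends to $\rot(z)$ whenever $n_k\to+\infty$ and $h^{n_k}(z)$ stays in a compact set.

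Extend $h$ to the sphere obtained by adding the two ends. There is a \emph{Birkhoff connection} from $x$ to $y$, written $x\rightsquigarrow y$, if every neighborhood of $x$ has a positive iterate meeting any given neighborhood of $y$. Two points are in the same \emph{Birkhoff class} if they belong to a finite cycle of connections.

\begin{theorem}[Theorems A, B and Proposition F in \cite{LT2}]\label{thm:rot}
Suppose that $h$ has no horseshoe.
\begin{enumerate}
\item Every point $z$ of the annulus with $\omega(z)\neq\emptyset$ has a rotation number, and $\rot$ is continuous on the set of such points that are non-wandering.
\item Two such points in the same Birkhoff class have the same rotation number.
\item If $\check h$ has no fixed point, no positively recurrent point has rotation number $0$.
\end{enumerate}
\end{theorem}

By a \emph{free loop} we mean an essential simple loop disjoint from its image. We use the following form of the Poincar\'e--Birkhoff theorem, due to Franks and Le Calvez; see \cite{LC05} and \cite{W}.

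\begin{theorem}\label{thm:PB}
If $h$ has no free loop and has two positively recurrent points with rotation numbers $\rho_1<\rho_2$, then every rational number in $(\rho_1,\rho_2)$ is the rotation number of a periodic point.
\end{theorem}

\subsection{Annular coverings}

Let $S$ be a closed oriented hyperbolic surface, with universal covering the Poincar\'e disk $\D$. Every lift to $\D$ of a homeomorphism of $S$ extends to the closed disk, and the boundary map does not change along a lifted isotopy.

Let $g$ be an orientation preserving homeomorphism of $S$ with a lift $\check g$ that commutes with a non-trivial covering automorphism $T$. Then $\check g$ induces a homeomorphism $\hat g$ of the open annulus $A_T=\D/T$, which extends to the closed annulus $\overline A_T=(\overline\D\setminus\operatorname{fix}(T))/T$. Attach a collar $\T^1\times[0,+\infty)$ to each boundary circle, and extend $\hat g$ to it as the product of the boundary map with the identity. We obtain a homeomorphism $\hat g_{\ext}$ of a larger open annulus. We say that $\hat g$ is \emph{one-way} if there is a Birkhoff connection between the two ends of $A_T$ in exactly one direction.

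\begin{lemma}\label{lem:ann}
Suppose that $g$ is non-wandering and has no horseshoe.
\begin{enumerate}
\item Neither $\hat g$ nor $\hat g_{\ext}$ has a horseshoe.
\item If no neighborhood of $x\in A_T$ has a relatively compact orbit, there are ends $\epsilon,\epsilon'$ of $A_T$, possibly equal, with $\epsilon\rightsquigarrow x\rightsquigarrow\epsilon'$ and $\epsilon\rightsquigarrow\epsilon'$.
\item Every free loop of $\hat g_{\ext}$ lies in $A_T$, and if there is one, then $\hat g$ is one-way.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{lem:horse}, with $E$ the union of the collars.

(2) Given a neighborhood $V$ of $x$ and a compact set $K\subset A_T$, the open set of points of $V$ whose orbits leave $K$ is non-empty. It contains a lift of a bi-recurrent point, and by Lemma \ref{lem:rec} both half orbits of this lift leave $K$. Let $V$ shrink, let $K$ grow, and take a subsequence.

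(3) If a loop meets a closed collar, then it and its image reach the same extremal height in that collar. This is impossible for two disjoint essential loops. Now let $c\subset A_T$ be a free loop. One of its closed sides, containing the end $\epsilon'$ say, is mapped into its interior, so there is no connection from $\epsilon'$ to the other end $\epsilon$. A point $x$ between $c$ and $\hat g(c)$ is wandering, so by Lemma \ref{lem:rec} it satisfies the hypothesis of (2). The forward orbits of points near $x$ stay away from $\epsilon$, and their backward orbits stay away from $\epsilon'$. Hence $\epsilon\rightsquigarrow\epsilon'$.
\end{proof}

\subsection{Isotopy classes}\label{sub:NT}

Let $S$ be closed, and let $X$ be a finite $f$-invariant set with $\#X>\chi(S)$. We use the following classical facts, for which \cite{FM} is a general reference. A \emph{multitwist} is a non-empty product of non-zero powers of Dehn twists along disjoint, pairwise non-isotopic, essential and non-peripheral simple loops.

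\begin{itemize}
\item If $S$ is orientable, either $f$ has a pseudo-Anosov component relative to $X$, or a power of $f$ is isotopic relative to $X$ to a multitwist or to the identity. The class of a multitwist has infinite order and determines its loops up to isotopy.
\item A class of finite order relative to $X$ contains a homeomorphism of finite order (\cite{K}; see \cite{CX} for non-orientable surfaces).
\item If $\chi(S)<0$, a finite group of homeomorphisms of $S$ preserves a hyperbolic structure, and none of its non-trivial elements is isotopic to the identity.
\end{itemize}

\begin{lemma}\label{lem:cover}
There is a finite regular covering $S'\to S$, branched over $X$, with $S'$ closed, orientable and hyperbolic, to which all homeomorphisms preserving $X$ and all isotopies relative to $X$ lift. If $S$ is orientable and, relative to $X$, $f$ has a pseudo-Anosov component or is isotopic to a multitwist, then the same holds on $S'$, without marked points, for a lift of a power of $f$.
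\end{lemma}

\begin{proof}
Make each point of $X$ a cone point of order $7$. The resulting orbifold is hyperbolic, since $\chi(S)-\frac67\#X<0$. By Selberg's lemma its fundamental group has a characteristic subgroup of finite index that is torsion free and preserves orientation. This subgroup defines $S'$. Each piece of a Nielsen--Thurston decomposition relative to $X$ also has negative orbifold Euler characteristic, so the reducing loops lift to essential and pairwise non-isotopic loops of $S'$. Hence a power of a multitwist lifts to a multitwist. A pseudo-Anosov piece lifts to pseudo-Anosov pieces, in which no one-pronged singularity remains over $X$.
\end{proof}

\begin{proposition}\label{prop:pA}
If $S$ is orientable and $f$ has a pseudo-Anosov component relative to $X$, then $f$ has a horseshoe.
\end{proposition}

\begin{proof}
This is well known. By Lemmas \ref{lem:cover} and \ref{lem:horse} we may assume $X=\emptyset$. A power $g$ of $f$ is isotopic to a Nielsen--Thurston representative $\psi$ having, in the interior of a pseudo-Anosov component, a compact invariant set $\Lambda$ on which it is conjugate to a full shift. Handel's global shadowing theorem \cite{H85}, extended to reducible classes by Boyland \cite[Section 3]{Boy}, gives a compact $g$-invariant set $\Delta$ and a continuous surjection $\pi_2:\Delta\to\Lambda$ with $\pi_2\circ g=\psi\circ\pi_2$, such that the fiber over each periodic point contains a periodic point of the same period. Thus $\Delta$ is a horseshoe.
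\end{proof}

\section{Forcing theory for surface homeomorphisms}\label{sec:forcing}

\subsection{Transverse trajectories}

Let $g$ be a homeomorphism of an oriented surface, isotopic to the identity. By \cite{BCL} and \cite{LC05} there are a \emph{maximal isotopy} $I$ from the identity to $g$ and an oriented \emph{transverse foliation} $\F$ of $\dom(I)$, the complement of the set of points fixed throughout $I$, with the following properties. Let $M$ be a component of $\dom(I)$, let $\tilde M$ be its universal covering, which is a plane, and let $\tilde g$ be the lift of $g$ given by $I$. Then $\tilde g$ has no fixed point and commutes with the covering automorphisms. Every leaf $\phi$ in $\tilde M$ is a line, with a right side $R(\phi)$ and a left side $L(\phi)$. Every point is joined to its image by a \emph{transverse} path, that is, a path crossing the leaves from right to left.

The concatenation of these paths along an orbit is the \emph{trajectory} of the orbit. It is well defined up to \emph{equivalence}, two transverse paths being equivalent if they have lifts to $\tilde M$ that meet the same leaves. In $\tilde M$ a transverse path meets each leaf at most once, and the leaves common to two transverse paths form an interval along each of them. Trajectories are \emph{stable} \cite[Lemma 17]{LT1}: if $\beta$ is a compact subpath of the trajectory of $\tilde z$, there is $n$ such that the trajectory of every point close to $\tilde z$ meets, between the times $-n$ and $n$, all the leaves met by $\beta$.

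Two transverse paths $\gamma_1,\gamma_2$ of $\tilde M$ have an \emph{$\F$-transverse intersection} if each $\gamma_i$ meets a leaf $\phi_i$ and later a leaf $\phi_i'$ such that the closed half-planes
\[
\overline{R(\phi_1)},\quad \overline{R(\phi_2)},\quad \overline{L(\phi_1')},\quad \overline{L(\phi_2')}
\]
are pairwise disjoint and appear at infinity in this cyclic order or in the reverse one. This is a reformulation of the definition in \cite{LT1}. The same terminology applies to the projections of the paths.

\begin{theorem}[Proposition 20 in \cite{LT1} and Theorem N in \cite{LT2}]\label{thm:forcing}
\leavevmode
\begin{enumerate}
\item If the trajectories of two finite orbit segments have an $\F$-transverse intersection, then the path that follows the first one up to the intersection, and the second one afterwards, is equivalent to the trajectory of an orbit segment.
\item If the trajectory of a finite orbit segment has an $\F$-transverse self-intersection in $\dom(I)$, then $g$ has a horseshoe.
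\end{enumerate}
\end{theorem}

Let $\Gamma\subset M$ be a transverse loop, $\tilde\Gamma$ a line of $\tilde M$ that lifts it, and $T$ the corresponding covering automorphism. The \emph{band} of $\tilde\Gamma$ is the union $B$ of the leaves that meet $\tilde\Gamma$. A transverse path \emph{draws} $\tilde\Gamma$ if it meets both $\phi$ and $T(\phi)$ for some leaf $\phi\subset B$. It \emph{crosses} $B$ if it meets a leaf contained in one side of $\tilde\Gamma$ and later a leaf contained in the other side.

\begin{proposition}[Proposition 2 in \cite{LT1} and Proposition 24 in \cite{LT2}]\label{prop:planar}
Let $\gamma$ be a trajectory with no $\F$-transverse self-intersection.
\begin{enumerate}
\item If the surface is a plane or an open annulus and $\gamma$ is the trajectory of a bi-recurrent point, then $\gamma$ is equivalent to a simple transverse loop, run through infinitely many times in both time directions. The leaves that it meets form an open annulus with this loop as a core.
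\item If a lift of $\gamma$ draws $\tilde\Gamma$ and meets leaves outside $B$ both before and after doing so, then it crosses $B$.
\end{enumerate}
\end{proposition}

Both results are stated on the sphere in the references. For (1) add the ends of the surface, and for (2) add the ends of $\tilde M/T$.

\subsection{Non-wandering maps without horseshoes}

The next lemma uses standard arguments; compare \cite{LT1,GLP}.

\begin{lemma}\label{lem:nocross}
Suppose that $g$ is non-wandering and has no horseshoe.
\begin{enumerate}
\item No two trajectories have an $\F$-transverse intersection.
\item If a trajectory draws $\tilde\Gamma$ and crosses $B$, then no trajectory crosses $B$ in the opposite direction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that compact subpaths $\beta_1,\beta_2$ of two trajectories have an $\F$-transverse intersection. By stability we may assume that both orbits are bi-recurrent. The first trajectory then contains another copy of $\beta_1$ before the intersection, and the second contains another copy of $\beta_2$ after it. By Theorem \ref{thm:forcing}, a single trajectory contains copies of both, and $g$ has a horseshoe.

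(2) Let $\gamma$ draw $\tilde\Gamma$ and cross $B$, and let $\gamma'$ cross $B$ in the opposite direction, meeting a leaf $\phi\subset B$. Some translate $T^k(\gamma)$ also meets $\phi$. The lines $\tilde\Gamma$ and $\phi$ cut $\tilde M$ into four quadrants. The path $T^k(\gamma)$ joins leaves contained in two opposite quadrants, and $\gamma'$ joins leaves contained in the other two. This contradicts (1).
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The implication $(1)\Rightarrow(2)$ is clear. We prove $(2)\Rightarrow(3)$ in the first three subsections and $(3)\Rightarrow(1)$ in the last one.

\subsection{The Dehn twist case}

\begin{proposition}\label{prop:twist}
A homeomorphism of a closed oriented hyperbolic surface that is isotopic to a multitwist does not satisfy \textup{(H)}.
\end{proposition}

Suppose that $g$ is isotopic to a multitwist and satisfies (H). Let $\lambda$ be the geodesic representative of one of the loops of the multitwist, and let $T$ generate the stabilizer of a lift of $\lambda$. Some lift of $g$ commutes with $T$. The rotation numbers $\rho_1<\rho_2$ of $\hat g$ on the boundary circles of $\overline A_T$ are different, since they agree with those of the multitwist.

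\begin{lemma}\label{lem:oneway}
The map $\hat g$ is one-way.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:ann} and Theorem \ref{thm:PB}, every rational number in $(\rho_1,\rho_2)$ is the rotation number of a periodic point in $A_T$. By Theorem \ref{thm:rot}, $\rot$ is continuous on the compact set $\Omega=\Omega(\hat g_{\ext})\cap\overline A_T$. By the same theorem applied to $\hat g$, the Birkhoff class of each end of $A_T$ carries at most one rotation number. Let $E$ be the finite set made of these numbers and of $\rho_1,\rho_2$, and put
\[
W=\{x\in\Omega\;|\;\rot(x)\notin E\}\subset A_T.
\]

We claim that $W$ is open. The orbit of $x\in W$ lies in a level set of $\rot|_\Omega$, which is a compact subset of $A_T$. If no neighborhood of $x$ had a relatively compact orbit, Lemma \ref{lem:ann} would give $\epsilon\rightsquigarrow x\rightsquigarrow\epsilon'$ and $\epsilon\rightsquigarrow\epsilon'$. Since $\hat g$ is not one-way, we would also have $\epsilon'\rightsquigarrow\epsilon$. Then $x$ would be in the Birkhoff class of an end, contrary to $\rot(x)\notin E$. So an open neighborhood of $x$ has a relatively compact orbit. It lies in $\Omega$ by Lemma \ref{lem:rec}, and the claim follows from the continuity of $\rot$.

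Let $\psi:\R\to[0,1]$ be continuous, with compact support disjoint from $E$. The function equal to $\psi\circ\rot$ on $W$ and to $0$ elsewhere is continuous, $\hat g$-invariant and compactly supported in $A_T$. Its sum over the fibers of $A_T\to S$ is a continuous $g$-invariant function $u_\psi$ on $S$.

Fix a non-degenerate compact interval $J\subset(\rho_1,\rho_2)\setminus E$ and a point $z_0\in S$. Only finitely many lifts of $z_0$ lie in the compact set $\Omega\cap\rot^{-1}(J)$. Choose $\psi$ supported in $J$, vanishing at the rotation numbers of these lifts, and positive at some rational number. Then $u_\psi$ vanishes at $z_0$ and is positive at a periodic point. It is a first integral, which contradicts (H).
\end{proof}

Co-orient $\lambda$ so that the Birkhoff connection goes from the negative end of $A_T$ to the positive end. There is $K>0$ such that no orbit of $\hat g$ goes from a point on the positive side, at distance more than $K$ from the core geodesic, to a point on the negative side at distance more than $K$.

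Let $\mathcal E$ be the set of lifts of $\lambda$ to $\D$. Each $e\in\mathcal E$ bounds two open half-planes $e^-$ and $e^+$. Write $e\prec e'$ if $e\neq e'$ and $e'^+\subset e^+$. A lift $G$ of a power of $g$ acts on $\mathcal E$ through its boundary map. We denote this action by $G\cdot e$; it preserves co-orientations. For $n\in\Z$, choose a lift $G$ of $g^n$ and define
\begin{gather*}
H^n_e=G^{-1}\big((G\cdot e)^+\big),\\
P^n_e=G^{-1}\{x\in(G\cdot e)^+\;|\;d(x,G\cdot e)>K\},\qquad
N^n_e=G^{-1}\{x\in(G\cdot e)^-\;|\;d(x,G\cdot e)>K\}.
\end{gather*}
These sets are open and connected, and do not depend on the choice of $G$. In words, $P^n_e$ consists of the points that are deep in the positive side of $e$ at time $n$. If $F$ lifts $g^{-d}$, then $F(P^n_e)=P^{n+d}_{F\cdot e}$, and likewise for $H$ and $N$.

\begin{lemma}\label{lem:PN}
\begin{enumerate}
\item If $e^+\cap e'^-=\emptyset$ and $m\leq n$, then $P^m_e\cap N^n_{e'}=\emptyset$.
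\item If $e^+\cap e'^+=\emptyset$, then $P^m_e\cap P^n_{e'}=\emptyset$ for all $m,n$. If $e^-\cap e'^-=\emptyset$, then $N^m_e\cap N^n_{e'}=\emptyset$ for all $m,n$.
\item Let $a^-,a'^-,b^+,b'^+$ be pairwise disjoint, and in this cyclic order or the reverse one. If $N^s_a\cap P^t_b\neq\emptyset$, $N^{s'}_{a'}\cap P^{t'}_{b'}\neq\emptyset$ and $t\leq s'$, then $N^s_a\cap P^{t'}_{b'}\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of $K$ says that $P^m_c\cap N^n_c=\emptyset$ for all $c\in\mathcal E$ and $m\leq n$. In (1) we have $P^m_e\subset P^m_{e'}$. In (2) we may assume $m\leq n$, and we have $P^n_{e'}\subset N^n_e$ in the first case and $N^m_e\subset P^m_{e'}$ in the second. This proves (1) and (2).

In (3), the set $N^s_a\cup P^t_b$ contains a path joining the arcs at infinity of $a^-$ and $b^+$, and $N^{s'}_{a'}\cup P^{t'}_{b'}$ contains a path joining those of $a'^-$ and $b'^+$. These paths meet. Three of the four possible intersections are excluded by (1) and (2).
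\end{proof}

\begin{lemma}\label{lem:fixed}
There are $d\geq1$, a lift $F$ of $g^{-d}$ and $e\in\mathcal E$ such that $e\prec F\cdot e$ and $F$ has a fixed point in $\D$.
\end{lemma}

\begin{proof}
\emph{Step 1: an orbit crossing four lifts.} By Lemma \ref{lem:oneway}, some set $N^0_c\cap P^l_c$ with $l\geq1$ is non-empty. Choose in it a lift $x$ of a positively recurrent point. By recurrence there are $c_k\in\mathcal E$ and times $m_k$, with $m_{k+1}\geq m_k+l$, such that $x\in N^{m_k}_{c_k}\cap P^{m_k+l}_{c_k}$. By Lemma \ref{lem:PN}, the sets $c_k^+\cap c_{k+1}^-$, $c_k^+\cap c_{k+1}^+$ and $c_k^-\cap c_{k+1}^-$ are non-empty, so $c_k\prec c_{k+1}$. In particular there are $a\prec e\prec e'\prec b$ and $s<t$ with $N^s_a\cap P^t_b\neq\emptyset$.

\emph{Step 2: the choice of $F$.} We may assume that $e$ is the axis of $T$. Let $p:\D\to e\simeq\R$ be the orthogonal projection, with the arclength on $e$ rescaled so that $p\circ T=p+1$. It is Lipschitz, and it identifies with $\R$ each of the two open arcs at infinity of $e^-$ and $e^+$. Let $U$ be a lift of $g^{-1}$ commuting with $T$. Its translation numbers $\alpha_-$ and $\alpha_+$ on these arcs are different. After replacing $T$ by $T^{-1}$ if necessary, $\delta=(\alpha_--\alpha_+)/2$ is positive. For $d\geq1$ put
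\[
V=T^{-m}\circ U^d,\qquad m=\lfloor d(\alpha_-+\alpha_+)/2\rfloor.
\]
Then $V$ moves each point of the negative arc to the right, and each point of the positive arc to the left, by at least $d\delta-2$.

Let $D$ be a covering automorphism with $D\cdot e=e'$. The arcs at infinity of $a^-$ and $(D^{-1}\cdot e)^-$ are bounded intervals of the negative arc, and those of $b^+$ and $(D^{-1}\cdot b)^+$ are bounded intervals of the positive arc. We can therefore fix $d\geq t-s$ so large that the half-planes
\begin{equation}\label{eq:four}
(D^{-1}\cdot e)^-,\quad (V\cdot a)^-,\quad (D^{-1}\cdot b)^+,\quad (V\cdot b)^+
\end{equation}
are pairwise disjoint and cyclically ordered as written. Put $F=D\circ V$ and $e_i=F^i\cdot e$. Since $e_1=e'$, we have $e_i\prec e_{i+1}$ for all $i\in\Z$.

\emph{Step 3: forcing.} We claim that
\begin{equation}\label{eq:long}
N^s_a\cap P^{t+jd}_{F^j\cdot b}\neq\emptyset\quad\text{for every } j\geq0.
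\end{equation}
This holds for $j=0$. Suppose it holds for $j$. Applying $F^{j+1}$ to the case $j=0$, we see that $N^{s+(j+1)d}_{F^{j+1}\cdot a}$ meets $P^{t+(j+1)d}_{F^{j+1}\cdot b}$. The action of $D^{-1}\circ F^{-j}$ takes the half-planes
\[
a^-,\quad (F^{j+1}\cdot a)^-,\quad (F^j\cdot b)^+,\quad (F^{j+1}\cdot b)^+
\]
into the respective half-planes of \eqref{eq:four}; for the first one, use $F^{-j}\cdot a\prec e$. Since $t+jd\leq s+(j+1)d$, Lemma \ref{lem:PN}(3) gives \eqref{eq:long} for $j+1$.

\emph{Step 4: a bounded set.} We claim that
\[
Z=\bigcup_{n\in\Z}\ \bigcup_{1\leq k\leq 8d+1}\big(H^{n+k}_{e_1}\setminus H^n_{e_{-1}}\big)
\]
is bounded in $\D$. The Hausdorff distance between $U^k(c^+)$ and $(U^k\cdot c)^+$ is finite and independent of $c\in\mathcal E$. Let $C$ bound it for $1\leq k\leq8d+1$. If $y\in H^{n+k}_{e_1}\setminus H^n_{e_{-1}}$, then $U^{-n}(y)$ lies in the closure of $(U^{-n}\cdot e_{-1})^-$ and within distance $C$ of $(U^{-n}\cdot e_1)^+$. The images of these two half-planes by $p$ are intervals whose distance is at least $2\delta|n|$ minus a constant. Hence only finitely many $n$ occur. For each of them the two half-planes have disjoint closures in $\overline\D$, so $U^{-n}(y)$ is confined to a compact set. The claim follows.

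\emph{Step 5: the fixed point.} Let $j\geq1$ and let $x_j$ belong to the set \eqref{eq:long}. We have $a\prec e_0\prec\dots\prec e_{j+1}\prec F^j\cdot b$. If $n_i$ is the least $n\geq s$ with $x_j\in H^n_{e_i}$, then $s<n_0\leq\dots\leq n_{j+1}\leq t+jd$. Hence
\[
\sum_{i=1}^j(n_{i+1}-n_{i-1})\leq2(t-s+jd)\leq4jd,
\]
and $n_{i+1}-n_{i-1}\leq8d$ for at least $j/2$ indices $i$. For each of these, $F^{-i}(x_j)\in Z$. So there are orbits of $F$ that visit the compact set $\overline Z$ arbitrarily many times, and $\overline Z$ cannot be covered by finitely many wandering open sets. Thus $F$ has a non-wandering point in $\D$, and by Brouwer's theorem it has a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Let $F$, $d$ and $e$ be given by Lemma \ref{lem:fixed}, let $\check z$ be a fixed point of $F$, and let $X$ be the periodic orbit of its projection $z$. The half-planes $(F^i\cdot e)^+$ shrink to a point $\xi^+\in\partial\D$ as $i\to+\infty$, and the $(F^i\cdot e)^-$ shrink to a point $\xi^-$ as $i\to-\infty$. These are the only periodic points of $F$ in $\partial\D$, and $e$ separates them.

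By Proposition \ref{prop:pA}, $g$ has no pseudo-Anosov component relative to $X$. So for some positive multiple $n$ of $d$, the map $g^n$ is isotopic relative to $X$ to a product $\tau$ of twists supported in disjoint closed annuli of $S\setminus X$. Let $A$ be the union of those annuli that are essential in $S$. Since $\tau$ is isotopic to $g^n$ in $S$, one of them is homotopic to $\lambda$.

Let $S_0$ be the component of $S\setminus A$ containing $z$, and $\check S_0$ the component of its preimage containing $\check z$. On $S_0$, the map $\tau$ is the identity outside finitely many disjoint closed disks. Hence the lift of $\tau$ that fixes $\check z$ fixes every boundary line of $\check S_0$ pointwise. This lift has the same boundary map as $F^{-n/d}$, so such a line has $\xi^-$ and $\xi^+$ as its endpoints. But the line covers a loop that can be made disjoint from $\lambda$, so $e$ cannot separate its endpoints. This is a contradiction.
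\end{proof}

\begin{corollary}\label{cor:finite}
Let $f$ be a homeomorphism of a closed surface $S$ satisfying \textup{(H)}, and $X$ a finite invariant set with $\#X>\chi(S)$. Then $f$ is isotopic relative to $X$ to a homeomorphism of finite order.
\end{corollary}

\begin{proof}
It suffices to show that a power of $f$ is isotopic to the identity relative to $X$. If $S$ is orientable, Proposition \ref{prop:pA} excludes pseudo-Anosov components, while Lemmas \ref{lem:H} and \ref{lem:cover} and Proposition \ref{prop:twist} exclude multitwists.

If $S$ is not orientable, apply this to the orientation covering. We find that a power of $f$ induces, for a suitable choice of lift, an automorphism of $\pi_1(S\setminus X)$ which is the identity on a subgroup of index two. Square roots are unique in $\pi_1(S\setminus X)$, because $\chi(S\setminus X)<0$, so the automorphism is trivial. This power of $f$ is then homotopic, and by \cite{E} isotopic, to the identity on $S\setminus X$.
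\end{proof}

\subsection{The case of the identity class}

In this subsection $S$ is a closed oriented hyperbolic surface, and $g$ is isotopic to the identity and satisfies (H). Let $\check g$ be the unique lift of $g$ to $\D$ that commutes with all covering automorphisms. It extends by the identity to $\partial\D$, and it induces a map $\hat g$ on every $A_T$. Fix a maximal isotopy $I$ and a transverse foliation $\F$, and lift them to all these coverings. By Lemma \ref{lem:nocross}, Proposition \ref{prop:planar} applies to all trajectories. Our goal is the following.

\begin{proposition}\label{prop:handle}
Let $\Theta$ be a finite group of isometries of $S$, each of which is isotopic to a homeomorphism commuting with $g$. Then $S/\Theta$ has a handle.
\end{proposition}

We first show that generic orbits do not remain recurrent in any annular covering.

\begin{lemma}\label{lem:per}
The map $\check g$ fixes every lift of every periodic point of $g$.
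\end{lemma}

\begin{proof}
Relative to a periodic orbit, $g$ is isotopic to a map of finite order, by Corollary \ref{cor:finite}. This map is isotopic to the identity, so it is the identity. Now lift the isotopy.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $A$ be either an annulus $A_T$, or $\D\setminus\{o\}$ where $o$ is fixed throughout the lifted isotopy. If the trajectory of a bi-recurrent point $x\in A$ is equivalent to an essential simple loop $\Gamma$, as in Proposition \ref{prop:planar}, then $\rot(x)\neq0$ for the lift given by the isotopy.
\end{lemma}

\begin{proof}
Let $T_\Gamma$ be the covering automorphism of $\tilde M$ associated with a lift of $\Gamma$. The annulus of leaves meeting $\Gamma$ contains the trajectory of $x$ and lifts homeomorphically to $\tilde M/T_\Gamma$. So $x$ lifts to a bi-recurrent point of $\tilde M/T_\Gamma$. Up to sign the two points have the same rotation number, since along return times both numbers count turns around this annulus. The map induced on $\tilde M/T_\Gamma$ has no horseshoe and $\tilde g$ has no fixed point, so Theorem \ref{thm:rot}(3) applies.
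\end{proof}

\begin{lemma}\label{lem:disk}
Every bi-recurrent point of $\check g$ is fixed.
\end{lemma}

\begin{proof}
The trajectory of a non-fixed bi-recurrent point $x$ is equivalent to a simple transverse loop of $\D$. This loop surrounds a singularity $o$ of the foliation, and $\rot(x)\neq0$ in $\D\setminus\{o\}$ by Lemma \ref{lem:nonzero}. Extend $\check g$ and the isotopy by the identity to $\R^2\setminus\{o\}$. The points outside $\D$ have rotation number $0$.

A free loop would lie in $\D$ and bound a closed disk mapped into its interior by $\check g$ or $\check g^{-1}$. This would give a wandering open set with a relatively compact forward or backward orbit, contrary to Lemma \ref{lem:rec}. So Theorem \ref{thm:PB} gives a periodic point whose rotation number is not an integer. This point is not fixed, which contradicts Lemma \ref{lem:per}.
\end{proof}

\begin{lemma}\label{lem:nowhere}
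For every non-trivial covering automorphism $T$, the non-fixed bi-recurrent points of $\hat g$ are nowhere dense in $A_T$.
\end{lemma}

\begin{proof}
Otherwise let $O$ be a component of the interior of their closure, and let $x\in O$ be one of them. Then $O\subset\Omega(\hat g)$ and $\hat g^n(O)=O$ for some $n\geq1$. The trajectory of $x$ is equivalent to a simple loop. If this loop were inessential, its annulus of leaves would lift homeomorphically to $\D$ and $x$ would lift to a bi-recurrent point, contrary to Lemma \ref{lem:disk}. Hence $\rot(x)\neq0$.

We claim that $O$ contains an essential simple loop. If not, filling in the holes of $O$ gives a $\hat g^n$-invariant open disk. A lift of this disk is invariant by $T^{-k}\circ\check g^n$ for some $k$, and the lift of $x$ in it is bi-recurrent for this map. By Brouwer's theorem the map has a fixed point, so $k=0$ by Lemma \ref{lem:per}. This contradicts Lemma \ref{lem:disk}.

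Suppose that $\hat g_{\ext}$ has a free loop $c$. The closed annulus between $c$ and $\hat g(c)$ consists of wandering points, so all the iterates of $O$ lie on the same side of $c$. Let $E$ be the component of $A_T\setminus\bigcup_i\hat g^i(O)$ that contains the other side. It is an invariant neighborhood of one end, and an essential loop of $O$ separates it from the other end. So there is no Birkhoff connection between the ends, which contradicts Lemma \ref{lem:ann}(3).

Thus $\hat g_{\ext}$ has no free loop. The points of the collars have rotation number $0$, so Theorem \ref{thm:PB} gives a periodic point in $A_T$ with non-zero rotation number. This contradicts Lemma \ref{lem:per}.
\end{proof}

Call $z\in S$ \emph{irrational} if it is bi-recurrent, is not fixed, and has no bi-recurrent lift in any $A_T$. Since $g$ has no first integral it is not the identity, so irrational points exist by Lemma \ref{lem:nowhere} and Baire's theorem. If $h$ commutes with $g$, then every lift of $h$ commutes with $\check g$, by the uniqueness of $\check g$. Hence $h$ preserves the set of irrational points.

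Let $z$ be irrational, $M$ its component of $\dom(I)$, $\tilde z\in\tilde M$ a lift of $z$, and $\gamma$ the trajectory of $\tilde z$. A \emph{return sequence} is a sequence of times $n_k$ and of covering automorphisms $T_k$ of $\tilde M$ such that $T_k^{-1}\tilde g^{n_k}(\tilde z)\to\tilde z$, and either $n_k\to+\infty$ or $n_k\to-\infty$. Both kinds exist. By stability, if $\beta$ is a compact subpath of $\gamma$ and $k$ is large, then $\gamma$ meets all the leaves of $T_k(\beta)$ within a bounded time of $n_k$.

\begin{lemma}\label{lem:section}
There is a simple transverse loop $\Gamma\subset M$ such that $\gamma$ draws a lift $\tilde\Gamma$ and crosses its band.
\end{lemma}

\begin{proof}
For large $k$, the path $\gamma$ meets the leaves of $\tilde z$ and $T_k(\tilde z)$ at different times. So a subpath of $\gamma$ is equivalent to a transverse path whose projection to $M$ is closed. This projection is locally injective, so a shortest closed subpath of it exists and is a simple transverse loop $\Gamma$. Then $\gamma$ draws a lift $\tilde\Gamma$. Let $B$ be its band, and let $T$ generate its stabilizer.

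We claim that a path contained in $B$ cannot draw another lift $\tilde\Gamma'$ of $\Gamma$. Indeed, $\tilde\Gamma'$ lies on one side of $\tilde\Gamma$. So all the leaves through a full period of $\tilde\Gamma'$ would meet $\tilde\Gamma$, either all afterwards or all beforehand. The first return map to $\Gamma$, along $\F$ or along the reversed foliation, would be defined on the whole of $\Gamma$. Being continuous and injective, it would be a homeomorphism. The return arcs would then form a torus, open and closed in $S$, which is absurd.

Suppose that $\gamma$ remains in $B$ for all large times. Take a return sequence with $n_k\to+\infty$ and a compact subpath $\beta$ of $\gamma$ that draws $\tilde\Gamma$. For large $k$, the path $T_k(\beta)$ lies in $B$ and draws $T_k(\tilde\Gamma)$. By the claim $T_k$ is a power of $T$, and so $\beta\subset B$. As $\beta$ can be arbitrarily long, $\gamma\subset B$, and the same argument now applies to return sequences with $n_k\to-\infty$. Thus $z$ has a bi-recurrent lift in $\tilde M/T$. It therefore has one in some annular covering of $S$, contrary to irrationality.

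Symmetrically, $\gamma$ does not remain in $B$ in the past. By Proposition \ref{prop:planar}(2), it crosses $B$.
\end{proof}

\begin{lemma}\label{lem:geod}
To every lift $\check z\in\D$ of an irrational point $z$ one can associate an oriented geodesic $\ell(\check z)$, from $\xi^-$ to $\xi^+$, in such a way that:
\begin{enumerate}
\item if $n_k\to\pm\infty$ and $g^{n_k}(z)\to z$, then $\check g^{n_k}(\check z)\to\xi^\pm$;
\item the projection $\ell(z)$ of $\ell(\check z)$ to $S$ is a recurrent geodesic, and is not closed;
\item no two of the geodesics $\ell(\check z)$ cross;
\item for each irrational $z$ there is a co-oriented closed geodesic $C$ that $\ell(z)$ crosses, and that no $\ell(z')$ crosses negatively.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{lem:section}, and co-orient $\Gamma$ so that $\gamma$ crosses the band of $\tilde\Gamma$ positively. By Lemma \ref{lem:nocross}(2), no trajectory crosses negatively the band of a lift of $\Gamma$. Let $\mathcal C$ be the set of lifts whose bands are crossed by $\gamma$. For each $\Gamma'\in\mathcal C$, with sides $\Gamma'^-$ and $\Gamma'^+$, the path $\gamma$ meets leaves $\phi$ and $\phi'$ such that
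\begin{equation}\label{eq:sides}
\overline{R(\phi)}\subset\Gamma'^-\quad\text{and}\quad\overline{L(\phi')}\subset\Gamma'^+.
\end{equation}
In particular $\gamma$ lies in $\Gamma'^-$ in the far past and in $\Gamma'^+$ in the far future. The lifts of $\Gamma$ being disjoint, it follows that the positive sides of the elements of $\mathcal C$ are nested. Moreover, a lift separating two elements of $\mathcal C$ belongs to $\mathcal C$.

Take a return sequence with $n_k\to+\infty$, and $\Gamma'\in\mathcal C$. For large $k$, the path $\gamma$ crosses the band of $T_k(\tilde\Gamma)$ around time $n_k$, when it is already in $\Gamma'^+$. So $T_k(\tilde\Gamma)$ belongs to $\mathcal C$ and comes strictly after $\Gamma'$. The symmetric statement holds if $n_k\to-\infty$. We can thus write $\mathcal C=\{\Gamma_i\}_{i\in\Z}$ in increasing order, and $T_k(\tilde\Gamma)=\Gamma_{i_k}$ with $i_k\to\pm\infty$ when $n_k\to\pm\infty$.

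An arc from $\Gamma_0$ to $\Gamma_1$ whose interior meets no lift of $\Gamma$ projects to an arc joining the two sides of $\Gamma$. So $\Gamma$ separates neither $M$ nor $S$. Fix a complete hyperbolic metric on each component of $\dom(I)$. Then $\Gamma$ is homotopic in $M$ to a simple closed geodesic $\Gamma^*$ of $M$, and in $S$ to a simple closed geodesic $C$ of $S$. The sides $\Gamma_i^+$ shrink to a point $\eta^+$ at infinity of $\tilde M$ as $i\to+\infty$, and the $\Gamma_i^-$ shrink to a point $\eta^-$ as $i\to-\infty$. The geodesic $\delta$ of $\tilde M$ from $\eta^-$ to $\eta^+$ crosses positively the lifts of $\Gamma^*$ corresponding to the $\Gamma_i$, and crosses no other.

Let $\pi:\tilde M\to\D$ be the lift of the inclusion $M\subset S$ with $\pi(\tilde z)=\check z$. The path $\pi\circ\delta$ crosses the lifts to $\D$ of the essential simple loop $\Gamma^*$ only positively, and does so infinitely often in both time directions. So the lifts that it crosses are distinct and nested. Therefore $\pi\circ\delta$, and the lines $\pi(\Gamma_i)$, converge in the two directions to distinct points $\xi^-,\xi^+\in\partial\D$. Let $\ell(\check z)$ be the geodesic from $\xi^-$ to $\xi^+$. It crosses positively the lift $C_i$ of $C$ that has the same endpoints as $\pi(\Gamma_i)$.

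(1) The times $n_k$ belong to a return sequence, and $\check g^{n_k}(\check z)$ is at bounded distance from $\pi(\Gamma_{i_k})$. So it converges to $\xi^\pm$. In particular $\ell(\check z)$ does not depend on any of the choices made.

(2) Take a return sequence, and let $\check T_k$ be the covering automorphism of $\D$ with $\pi\circ T_k=\check T_k\circ\pi$. Given $i$, the path $T_k^{-1}(\gamma)$ crosses the bands of $\Gamma_{-i}$ and $\Gamma_i$ for large $k$. Hence $\check T_k^{-1}(\ell(\check z))$ crosses $C_{-i}$ and $C_i$ positively. It follows that $\check T_k^{-1}(\ell(\check z))\to\ell(\check z)$, which together with (1) shows that $\ell(z)$ is recurrent. If $\ell(z)$ were closed, its lifts would form a discrete family, and $\check T_k$ would stabilize $\ell(\check z)$ for large $k$. Then $z$ would have a bi-recurrent lift in the corresponding annular covering.

(3) Suppose that $\ell(\check z)$ and $\ell(\check z')$ cross, and use primes for the objects associated with $z'$. The paths $\pi\circ\delta$ and $\pi'\circ\delta'$ meet. So $M'=M$, and we can choose the lift $\tilde z'$ so that $\pi'=\pi$ and $\delta'$ meets $\delta$. These two geodesics are distinct, so they cross. For large $i$ the sides $\Gamma_{-i}^-,\ \Gamma'^-_{-i},\ \Gamma_i^+,\ \Gamma'^+_i$ are then pairwise disjoint and cyclically ordered as written. By \eqref{eq:sides}, $\gamma$ and $\gamma'$ have an $\F$-transverse intersection, which contradicts Lemma \ref{lem:nocross}(1).

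(4) If $\ell(z')$ crosses $C$ negatively, then $\pi'\circ\delta'$ crosses negatively a lift of $\Gamma^*$ to $\D$. So $M'=M$ and $\delta'$ crosses negatively a lift of $\Gamma^*$ to $\tilde M$. By \eqref{eq:sides}, $\gamma'$ meets leaves contained in arbitrarily small neighborhoods of $\eta'^-$, and later leaves contained in arbitrarily small neighborhoods of $\eta'^+$. Hence $\gamma'$ crosses negatively the band of a lift of $\Gamma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:handle}]
Let $\mathcal L$ be the closure, in the unit tangent bundle of $S$, of the set of vectors positively tangent to the geodesics $\ell(z)$. If $h$ commutes with $g$, Lemma \ref{lem:geod}(1) shows that each lift $\check h$ sends the endpoints of $\ell(\check z)$ to those of $\ell(\check h(\check z))$, in the same order. So $\mathcal L$ is $\Theta$-invariant. By Lemma \ref{lem:geod}(3), its projection to $S$ is a geodesic lamination.

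We use two standard facts about geodesic laminations of closed surfaces \cite{Bon,CEG}: the closure of a recurrent leaf is a minimal lamination, and the tangent line field of a lamination is Lipschitz.

Fix an irrational point $z$. The closure $\Lambda_0$ of $\ell(z)$ is a minimal lamination with no closed leaf. Each of its leaves is dense in it, and so crosses the geodesic $C$ of Lemma \ref{lem:geod}(4). No geodesic of $\mathcal L$ crosses $C$ negatively, so exactly one orientation of each leaf of $\Lambda_0$ belongs to $\mathcal L$. Since $\mathcal L$ is closed and invariant, it defines a continuous, hence Lipschitz, $\Theta$-invariant unit vector field tangent to the lamination $\Lambda=\bigcup_{\theta\in\Theta}\theta(\Lambda_0)$.

The group $\Theta$ acts freely on $\Lambda$. Indeed, an element fixing a point of $\Lambda$ fixes the vector at that point, so it fixes the whole leaf. But the only geodesics that a non-trivial isometry of $S$ can fix pointwise are closed.

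Let $Q$ be the closed surface obtained from $S/\Theta$ by capping the boundary circles with disks. The vector field descends to the compact set $\Lambda/\Theta$, which avoids the cone points and the boundary. Extend it to a Lipschitz vector field supported in a small neighborhood of this set. We get a flow on $Q$ for which the projection of $\ell(z)$ is a recurrent and non-periodic orbit. By the Poincar\'e--Bendixson theorem, and by Markley's version of it for the Klein bottle \cite{M}, $Q$ is not the sphere, the projective plane or the Klein bottle. Hence $Q$ has a handle, and so does $S/\Theta$.
\end{proof}

\subsection{End of the proof of $(2)\Rightarrow(3)$}

Let $S$ and $X$ be as in Theorem A, and let $f$ preserve $X$ and satisfy (H). By Corollary \ref{cor:finite}, $f$ is isotopic relative to $X$ to a homeomorphism $\theta$ of finite order $q$. Let $S'\to S$ be given by Lemma \ref{lem:cover}, and let $\Theta$ be the finite group of all lifts of powers of $\theta$. Give $S'$ a $\Theta$-invariant hyperbolic structure.

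The map $f^q$ is isotopic to the identity relative to $X$, so it has a lift $g$ isotopic to the identity. This lift is unique, because no non-trivial covering automorphism is isotopic to the identity. By uniqueness, $g$ commutes with every lift of every power of $f$. Each element of $\Theta$ is isotopic to such a lift, and $g$ satisfies (H) by Lemma \ref{lem:H}. By Proposition \ref{prop:handle}, the surface $S/\theta=S'/\Theta$ has a handle.

\subsection{Construction of the examples}\label{sub:examples}

Let $\theta$ have order $q$ and preserve $X$, and suppose that $Q=S/\theta$ has a handle. Choose a smooth structure on $S$ for which $\theta$ is a diffeomorphism. Take a one-holed torus $Y$ in the interior of $Q$, away from the cone points and from the image of $X$. There is a finite graph in $Q\setminus Y$, containing these points and $\partial Q$, whose complement in $Q\setminus Y$ is an open collar of $\partial Y$. The complement of this graph in $Q$ is a dense open set $U$ diffeomorphic to $\T^2\setminus\{0\}$.

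The preimage $V$ of $U$ in $S$ is open, dense and disjoint from $X$, and $\theta$ permutes its components cyclically. The covering $V\to U$ has abelian group $\Z/q\Z$, and the loop around the puncture is a commutator. So on each component the covering extends to an unbranched covering of $\T^2$ by a torus. A constant vector field of irrational slope on $U$ therefore lifts to a $\theta$-invariant vector field $v$ on $V$ with a dense forward orbit in each component.

Choose a positive $\theta$-invariant smooth function $\kappa$ on $V$, decaying so fast that $\kappa v$ extends by zero to a $C^\infty$ vector field on $S$. Its flow $(\psi_t)$ commutes with $\theta$ and fixes $X$ pointwise. Fix a component $V_0$ of $V$. For non-empty open sets $O,O'\subset V_0$, there are arbitrarily large $s$ with $\psi_s(O)\cap O'\neq\emptyset$. Hence the open set
\[
\{t>0\;|\;\psi_{nqt}(O)\cap O'\neq\emptyset\text{ for some }n\geq1\}
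\]
is dense. By Baire's theorem there is $t>0$ such that $\psi_{qt}$ is transitive on $V_0$.

The diffeomorphism $f=\theta\circ\psi_t$ is isotopic to $\theta$ relative to $X$. It permutes the components of $V$ cyclically and $f^q=\psi_{qt}$, so it is transitive. It has zero entropy, because flows on compact surfaces do \cite{Y}. This proves $(3)\Rightarrow(1)$ and completes the proof of Theorem A. \qed

\section{Proofs of Theorems B and C}\label{sec:BC}

\begin{lemma}\label{lem:RH}
Let $\theta$ be a homeomorphism of order $q$ of a closed surface $S$, such that $S/\theta$ has a handle. Then either $\chi(S)\leq-q$, or $S=\T^2$ and $\theta$ is conjugate to a translation.
\end{lemma}

\begin{proof}
The orbifold $Q=S/\theta$ has no corner points, since the stabilizers are cyclic. If $m_1,\dots,m_k$ are the orders of its cone points, the Riemann--Hurwitz formula reads
\[
\frac{\chi(S)}{q}=\chi(Q)-\sum_{i=1}^k\Big(1-\frac1{m_i}\Big).
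\]
If $Q$ is not a closed torus, then $\chi(Q)\leq-1$ and we are done. Suppose that $Q$ is a closed torus. If $k\geq2$, the sum is at least $1$. The case $k=1$ does not occur, because the loop around a single cone point is a commutator and so has trivial image in $\Z/q\Z$. If $k=0$, then $S\to Q$ is an unbranched covering of a torus, which gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $f$ has no horseshoe, and let $X$ be a periodic orbit. By Theorem A, $f$ agrees on $X$ with a homeomorphism of finite order $q$ whose quotient has a handle. So $\#X$ divides $q$, and $q\leq|\chi(S)|$ by Lemma \ref{lem:RH}.

For the second assertion put $q=|\chi(S)|$. If $S$ is orientable, then $q$ is even. Consider the torus with two cone points of order $2$, whose fundamental group is $\langle a,b,x,y\mid[a,b]xy=x^2=y^2=1\rangle$, and map it to $\Z/q\Z$ by $a\mapsto1$, $b\mapsto0$ and $x,y\mapsto q/2$. If $S$ is not orientable, consider the connected sum of a torus and a projective plane, with fundamental group $\langle a,b,c\mid[a,b]c^2=1\rangle$, and map it to $\Z/q\Z$ by $a\mapsto1$ and $b,c\mapsto0$.

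In each case the associated covering is a closed surface of Euler characteristic $-q$. It is orientable in the first case and non-orientable in the second, so it is diffeomorphic to $S$. Let $\theta$ generate the group of covering automorphisms, and let $X$ be an orbit of $\theta$ with $q$ points. The construction of Subsection \ref{sub:examples} gives the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $f$ has no horseshoe. Any two periodic points lie in a finite invariant set $X$ with $\#X>\chi(S)$. By Theorem A and Lemma \ref{lem:RH}, $S=\T^2$ and $f$ is isotopic relative to $X$ to a conjugate of a translation. Hence $f$ is isotopic to the identity, and the two points have the same period.
\end{proof}

\end{document}
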